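\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{\indent Theorem}[section]
\newtheorem{Prop}[Thm]{\indent Proposition}
\newtheorem{Lem}[Thm]{\indent Lemma}
\newtheorem{Cor}[Thm]{\indent Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{\indent Definition}
\newtheorem{Rem}[Thm]{\indent Remark}
\newtheorem{Ex}[Thm]{\indent Example}
\renewcommand{\qedsymbol}{\textbf{q.e.d.}}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}\newcommand{\BD}{\mathbb{D}}
\newcommand{\BE}{\mathbb{E}}\newcommand{\BG}{\mathbb{G}}
\newcommand{\BL}{\mathbb{L}}\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}\newcommand{\CN}{\mathcal{N}}
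\newcommand{\CO}{\mathcal{O}}\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}\newcommand{\CT}{\mathcal{T}}
\newcommand{\Fa}{\mathfrak{a}}\newcommand{\Fb}{\mathfrak{b}}
\newcommand{\Fm}{\mathfrak{m}}\newcommand{\FH}{\mathfrak{H}}
\newcommand{\Xp}{\widetilde{X}}\newcommand{\bX}{\overline{X}}
\newcommand{\ip}{\tilde{\imath}}\newcommand{\ee}{\mathbf{e}}
\newcommand{\longto}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\LAlb}{LAlb}\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\vol}{covol}\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title{K\"unneth filtrations and extensions of motives associated to arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Wildeshaus attached an extension of motives to a proper singular surface whose exceptional curves are all of genus zero. We remove the hypothesis on the genus. We show that the motive and the motive with compact support of any scheme of dimension at most two carry canonical K\"unneth filtrations. The degree two component of the latter is, functorially, an extension of a one-motive by a Chow motive. Conversely, over an algebraically closed field, every extension of a one-motive without toric part by the degree two motive of a smooth projective surface comes from a normal projective surface. For Hilbert--Blumenthal surfaces of any discriminant and level, we compute the whole extension, and find that it is a Kummer extension. \\

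\noindent Keywords: intersection motives, K\"unneth filtration, one-motives, higher Chow cycles, Eisenstein classes, Kummer extensions.
\end{abstract}

\noindent {\footnotesize Math.\ Subj.\ Class.\ (2020) numbers: 14F42 (11F41, 14C15, 14G35, 14J17, 19E15).}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $\bX$ be a proper surface over a perfect field $k$. Let $\Xp$ be a desingularization of its normalization $X^*$, with exceptional divisor $D$, and put $X=\Xp-D$. Following de Cataldo and Migliorini \cite{CM}, one associates to $\bX$ its \emph{intersection motive} $M^{!*}(\bX)$. The main result of Wildeshaus's article \cite[Thm.~6.6]{W1} is the construction of a canonical morphism
\[
M_1(D) \longto M_2^{!*}(\bX)
\]
in Voevodsky's category, \emph{when all geometric components of $D$ are of genus zero}. It is a one-extension of an Artin motive by a Chow motive. Two points are left open in \cite[Rem.~6.7]{W1}. In higher genus, the construction depends on the choice of a projection. And even in genus zero, the cone is only expected to be a canonical sub-quotient of the motive with compact support $M^c(X)$. The aim of the present article is to settle both points, and to find out which extensions are obtained in this way. \\

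Section~\ref{1} recalls results of Orgogozo \cite{O} and of Barbieri-Viale and Kahn \cite{BVK} on one-motives. In Section~\ref{2}, we deduce that for \emph{every} separated scheme $Y$ of finite type and of dimension at most two, $M(Y)$ and $M^c(Y)$ have a unique K\"unneth filtration, which is respected by all morphisms of motives (Theorem~\ref{2E}). For smooth projective surfaces, this is due to Murre \cite{Mu} and to Kahn, Murre and Pedrini \cite{KMP}. The idea of applying the derived Albanese functor twice, before and after dualizing, is found in work of Yin and Zhu \cite{YZ}. They obtain a K\"unneth \emph{decomposition} for smooth complex surfaces of logarithmic geometric genus zero which satisfy Bloch's conjecture. In general, the filtration does not split (Example~\ref{2F}). \\

Section~\ref{3} contains our main result (Theorem~\ref{Main}). The component $M_2^c(Y)$ is, in a unique and functorial way, an extension of a one-motive by a Chow motive. For $Y=X$, and with no hypothesis on $D$, this gives a canonical exact triangle
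\[
K \stackrel{\BE}{\longto} M_2^{!*}(\bX) \longto M_2^c(X) \longto K[1] \; , \quad
K = \ker\bigl(M_1(D)\to M_1(\Xp)\bigr) \; .
\]
In genus zero, $K=M_1(D)$, and $\BE$ is the morphism of \cite{W1}. In Section~\ref{4}, we extend $\BE$ canonically to all of $M_1(D)$, so that \cite[Thm.~6.6]{W1} holds as stated without its hypothesis (Theorem~\ref{4A}). However, no extension to $M_1(D)$ is functorial (Theorem~\ref{4B}). Thus $K$ is the correct source. \\

Section~\ref{5} proves a converse. Let $k$ be algebraically closed, and $S$ a smooth projective surface. Then every extension of a one-motive without toric part by $M_2(S)[-2]$ is a sub-quotient of the extension attached to a normal projective surface birational to $S$ (Theorem~\ref{5A}). \\

The last two sections concern Hilbert--Blumenthal surfaces. The Hodge and $\ell$-adic realizations of $\BE$ are known by work of Caspar \cite{Cs}, inspired by Harder, and of Davidescu and Scholl \cite{DS} and Silliman \cite{Si}, who also treat higher dimensions. On the motivic level, \cite[Ex.~7.4]{W1} computes the images of $\BE$ under two Chern classes $\ell_1,\ell_2$, for full level, prime discriminant and narrow class number one. None of this determines the transcendental component of $\BE$, since the regulator on $CH^2(\Xp,1)$ is not known to be injective. We compute $\BE$ itself, for all real quadratic fields and all levels (Theorem~\ref{6A}). On the loop of a cusp given by a unit $\varepsilon$, its value is
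\[
\BE(\varepsilon) = \frac{1}{\chi} \, (\ell_2-\ell_1)\otimes\varepsilon \; ,
\]
where $\chi$ is the orbifold Euler number. This is an analogue for $CH^2(\Xp,1)$ of the Manin--Drinfeld theorem; for Chow groups, see Ma \cite{Ma}. The proof uses the action of the units on the universal Abelian surface. It combines the construction of motivic polylogarithms by Kings and R\"ossler \cite{KR} with the equivariance under units exploited, in topological and coherent cohomology, by Graf \cite{Gr} and by Kings and Sprang \cite{KS}. \\

We do not treat dimensions above two, where a degree two motive is not known to exist even for smooth projective varieties. Nor do we know whether, for a general surface, the vanishing of $\BE$ can be tested on realizations. \\

{\bf Notations and conventions}: $k$ is a perfect field. Schemes are separated and of finite type over $k$. We work in $DM := DM^{eff}_{gm}(k)_{\BQ}$, for which we refer to \cite{V}, and to \cite{Ke} for localization, blow-up triangles and duality in positive characteristic. Effective Chow motives are seen as objects of $DM$; there is no non-zero morphism $P\to P'[i]$ between them for $i>0$. We put $\BL=\BQ(1)[2]$, and $H_i$ denotes $\ell$-adic homology \cite{I}. The groups $\Pic$ and $CH$ are tensored with $\BQ$. We call $B$ an \emph{extension of $C$ by $A$} if there is an exact triangle $A\to B\to C\to A[1]$; its last arrow is often omitted.

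\section{One-motives and the Albanese functor}\label{1}

Let $\CD_n\subset DM$ be the thick sub-category generated by the motives of smooth projective varieties of dimension at most $n$. An \emph{Artin--Lefschetz motive} is the tensor product of $\BL$ and an Artin motive. These objects form a semi-simple Abelian category. The motive of a smooth projective surface $S$ has a decomposition \cite{Mu,KMP}
\begin{equation}\label{CK}
M(S)=M_0(S)\oplus M_1(S)\oplus M_2^{\rm alg}(S)\oplus t_2(S)\oplus M_3(S)\oplus M_4(S) \; ,
\end{equation}
where $M_2^{\rm alg}(S)$ is the Artin--Lefschetz motive given by the N\'eron--Severi group. Put $M_2(S)=M_2^{\rm alg}(S)\oplus t_2(S)$. The homology of $M_n(S)$ lies in degree $n$. The duality
\[
\BD M := M^\vee(2)[4]
\]
preserves $\CD_2$, exchanges $M_n(S)$ and $M_{4-n}(S)$, and fixes $t_2(S)$.

\begin{Thm}[{\cite[Thm.~3.4.1, Prop.~3.2.4]{O}, \cite[Cor.~6.2.2, Cor.~9.2.3]{BVK}}]\label{1A}
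(i)~$\CD_1$ is the bounded derived category of the Abelian category $\CM$ of one-motives up to isogeny, whose cohomological dimension is at most one. \\
(ii)~The inclusion of $\CD_1$ into $DM$ has a triangulated left adjoint $\LAlb$. For a smooth projective surface $S$, we have $\LAlb M(S)\cong M_0(S)\oplus M_1(S)\oplus M_2^{\rm alg}(S)$.
\end{Thm}

Objects $N$ of $\CM$ have finite length, and an exact functorial weight filtration. Here $\Gr_0N$ is an Artin motive, $\Gr_{-1}N[1]$ is a direct factor of $M_1$ of a smooth projective curve, and the \emph{toric part} $\Gr_{-2}N$ is an Artin motive twisted by $(1)$. The homology of $N$ lies in degree zero, and $H_0$ is exact and faithful on $\CM$. Comparing lengths in (ii), we see that $\LAlb$ kills $t_2(S)$, $M_3(S)$ and $M_4(S)$.

Write $L_iM\in\CM$ for the $i$-th homology object of $\LAlb M$, and let $\CP_n$ be the class of $M\in DM$ such that $L_iM=0$ for all $i<n$. It is stable under extensions and direct factors. By adjunction,
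\begin{equation}\label{orth}
\Hom(M,N[i])=0 \quad\text{for } M\in\CP_n\, ,\ N\in\CM\, ,\ i<n \; .
\end{equation}

\begin{Lem}\label{1B}
Let $N\in\CM$. Then $N^\vee(1)\in\CM$, and $\LAlb(N(1))=(\Gr_0N)(1)$. In particular, $\BD(\CM[j])=\CM(1)[4-j]$ and $\CM(1)[j]\subset\CP_j$.
\end{Lem}

\begin{proof}
The functor $N\mapsto N^\vee(1)$ permutes the three types of graded pieces. Up to shift, $(\Gr_{-1}N)(1)$ is a direct factor of $M_3(C\times\BP^1)$ for a curve $C$, and $(\Gr_{-2}N)(1)$ is a direct factor of $M_4$ of a surface. Both are killed by $\LAlb$, while $(\Gr_0N)(1)$ lies in $\CM$.
\end{proof}

We shall also use the standard description of the motives of a scheme $Z$ of dimension at most one \cite[Sect.~11]{BVK}, which results from normalization and localization. Both $M(Z)$ and $M^c(Z)$ lie in $\CD_1$, and are direct sums of their parts of degrees $0$, $1$ and $2$. The part of degree two is an Artin--Lefschetz motive. If $Z$ is proper, then $L_1M(Z)$ has no toric part.

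\section{The K\"unneth filtration of the motive of a surface}\label{2}

\begin{Def}
Define full sub-categories of $\CD_2$ by
\[
\CC_0=\CM\, ,\quad \CC_1=\CM[1]\, ,\quad \CC_3=\CM(1)[3]\, ,\quad \CC_4=\CM(1)[4]\, ,
\]
\[
\CC_2=\{M\in\CD_2 \mid M\in\CP_2 \text{ and } \BD M\in\CP_2\} \; .
\]
\end{Def}

By Lemma~\ref{1B}, $\BD\CC_n=\CC_{4-n}$ and $\CC_n\subset\CP_n$. The category $\CC_2$ is stable under extensions and direct factors. It contains $\CM[2]$ and all $M_2(S)$.

\begin{Lem}\label{2B}
If $m>n$ and $r\ge0$, then $\Hom(\CC_m[r],\CC_n)=0$.
\end{Lem}

\begin{proof}
For $n\le1$, this is \eqref{orth}. Otherwise $m\ge3$, and duality reduces us to the first case.
\end{proof}

\begin{Def}
A \emph{K\"unneth filtration} of $M\in\CD_2$ is a family of exact triangles
\[
M_{\ge n+1}\longto M_{\ge n}\longto M_n \longto M_{\ge n+1}[1]\; ,\quad 0\le n\le4\; ,
\]
with $M_{\ge0}=M$, $M_{\ge5}=0$ and $M_n\in\CC_n$. The $M_n$ are the \emph{K\"unneth components}. We write $M_{\le n}$ for the cone of $M_{\ge n+1}\to M$.
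\end{Def}

Lemma~\ref{2B} and \cite[Prop.~1.1.9]{BBD} give the following.

\begin{Prop}\label{2D}
Any morphism between objects equipped with K\"unneth filtrations extends uniquely to a morphism of filtrations. In particular, a K\"unneth filtration is unique up to unique isomorphism.
\end{Prop}

The filtrations of $M(\Xp)$, $M^{!*}(\bX)$ and $M(D)$ constructed in \cite[Sect.~3 and 5]{W1} are K\"unneth filtrations in this sense.

\begin{Thm}\label{2E}
Let $Y$ be a scheme of dimension at most two. Then $M(Y)$ and $M^c(Y)$ admit K\"unneth filtrations. The homology of the components $M_n(Y)$ and $M^c_n(Y)$ is concentrated in degree $n$.
\end{Thm}

\begin{proof}
Let $\CS$ be the smallest class stable under extensions which contains all $t_2(S)$, the $\CM[j]$ for $0\le j\le2$, and the $\CM(1)[j]$ for $2\le j\le4$. It is stable under $\BD$. By \eqref{CK}, it contains all $M(S)$. If $\dim Z\le1$, it contains $M(Z)$, $M^c(Z)$ and $M(Z)[1]$.

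We first show that $M^c(Y)$ and $M(Y)$ lie in $\CS$. We may assume $Y$ reduced. Choose a smooth open $U\subset Y$ of pure dimension two, whose complement $Z$ is of dimension at most one. Choose a compactification $\overline Y$ of $Y$, and a desingularization $S$ of the closure of $U$ in $\overline Y$ which is an isomorphism over $U$. Put $E=S-U$. Dividing the blow-up triangle for $S\to\overline Y$ by $M(\overline Y-Y)$, we get an exact triangle
\begin{equation}\label{tri}
M(E)\longto M(S)\oplus M^c(Z)\longto M^c(Y) \; .
\end{equation}
Hence $M^c(Y)\in\CS$. Let $Y'\subset S$ and $Z'\subset S$ be the pre-images of $Y$ and $Z$. Then $M(Y')=\BD M^c(Y')\in\CS$, and $M(Y)$ is an extension of $M(Z')[1]$ by $M(Y')\oplus M(Z)$. Hence $M(Y)\in\CS$.

Next, every $M\in\CS$ lies in $\CP_0$ and has the following property.
\begin{itemize}
\item[(H)] The map $H_i(M)\to H_i(\LAlb M)$ is bijective for $i\le1$, and surjective for $i=2$.
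\end{itemize}
Indeed, both conditions are stable under extensions, and they hold for the generators of $\CS$ by Theorem~\ref{1A} and Lemma~\ref{1B}.

Now let $M\in\CS$. Let $M_{\le1}$ be the truncation of $\LAlb M$ in homological degrees at most one, and $M_{\ge2}$ the fibre of $M\to M_{\le1}$. Then $M_{\le1}$ is an extension of an object of $\CC_0$ by an object of $\CC_1$. Furthermore $M_{\ge2}\in\CP_2$, and $H_i(M_{\ge2})=0$ for $i\le1$ by (H). In the triangle
\[
\BD(M_{\le1})\longto \BD M\longto \BD(M_{\ge2}) \; ,
\]
the first term lies in $\CP_3$ and has homology in degrees $3$ and $4$. So the second arrow induces isomorphisms on $L_i$ and on $H_i$ for $i\le2$. Since $\BD M\in\CS$, we get a morphism $\BD(M_{\ge2})\to(\BD M)_{\le1}$, whose fibre $Q$ lies in $\CP_2$ and satisfies $H_i(Q)=0$ for $i\le1$. Dualizing, we find a triangle
\[
M_{\ge3}:=\BD\bigl((\BD M)_{\le1}\bigr)\longto M_{\ge2}\longto M_2:=\BD Q \; .
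\]
Here $M_{\ge3}$ is an extension of an object of $\CC_3$ by an object of $\CC_4$. Thus $M_2\in\CP_2$, and $H_i(M_2)=0$ for $i\le1$. Together with the properties of $Q=\BD M_2$, this shows that $M_2\in\CC_2$, and that its homology lies in degree two. The octahedral axiom provides $M_{\ge1}$.
\end{proof}

\begin{Ex}\label{2F}
Let $S$ be a complex projective K3 surface. By Mumford's theorem \cite{Mf}, there are points $p,q$ with $p-q\ne0$ in $CH_0(S)$. Put $Y=S-\{p,q\}$. By localization, $M^c(Y)$ is an extension of $M^c_1(Y)=\BQ[1]$ by $M^c_{\ge2}(Y)=M_{\ge2}(S)$, whose class is $\pm(p-q)$. Hence neither $M^c(Y)$ nor its dual $M(Y)$ is the direct sum of its K\"unneth components.
\end{Ex}

\section{The extension associated to a surface}\label{3}

We begin with two computations of cones. Note that $\CC_1=\CM[1]$ is Abelian. We say that $N\in\CC_1$ has no toric part if $N[-1]$ has none.

\begin{Lem}\label{3A}
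Let $A\to B\to C$ be an exact triangle. Assume that $A\in\CD_1$ has homology only in degrees $0$ and $1$, and that $B$ has a K\"unneth filtration. Put $K=\ker(A_1\to B_1)$. Then $K\to A\to B$ lifts uniquely to $B_{\ge2}$. Let $e$ be the composition $K\to B_{\ge2}\to B_2$. Then $C$ has a K\"unneth filtration, and there is an exact triangle
\[
K\stackrel{e}{\longto}B_2\longto C_2\longto K[1] \; .
\]
\end{Lem}

\begin{proof}
By Lemma~\ref{2B}, $\Hom(K,B_{\le1})=\Hom(K,B_1)$ and $\Hom(K,B_{\le1}[-1])=0$. This gives the unique lift. Put $A'=\Cone(K\to A)$. By \cite[Prop.~1.1.11]{BBD}, there is an exact triangle
\[
C':=\Cone(K\to B_{\ge2})\longto C\longto \Cone(A'\to B_{\le1}) \; .
\]
Its third term lies in $\CD_1$. It has homology only in degrees $0$ and $1$, because $A'_1=A_1/K$ injects into $B_1$. The octahedral axiom gives a triangle $B_{\ge3}\to C'\to\Cone(e)$. Finally, $\Cone(e)$ is an extension of $K[1]\in\CM[2]$ by $B_2$, hence lies in $\CC_2$.
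\end{proof}

\begin{Lem}\label{3B}
Let $T\to B\to B'$ be an exact triangle, with $T$ an Artin--Lefschetz motive. Assume that $B$ has a K\"unneth filtration, and that $B_2=t_2(S)\oplus T'$, with $T'$ Artin--Lefschetz. Then $B'$ has a K\"unneth filtration, and $B'_2$ is a direct factor of $B_2$.
\end{Lem}

\begin{proof}
The morphism $T\to B$ lifts to $B_{\ge2}$, and $B'$ is an extension of $B_{\le1}$ by $\Cone(T\to B_{\ge2})$. We have $\Hom(T,t_2(S))=\Hom(t_2(S),\BD T)=0$, since $\LAlb t_2(S)=0$. By semi-simplicity, $T=T_0\oplus T_1$, where $T_0\to B_2$ is zero and $T_1\to B_2$ is a split monomorphism. Then $T_0$ lifts to $B_{\ge3}$, and there is an exact triangle
\[
\Cone(T_0\to B_{\ge3})\longto\Cone(T\to B_{\ge2})\longto B_2/T_1 \; .
\]
Its first term lies in $\CD_1(1)$, and has homology only in degrees $3$ and $4$. It is therefore an extension of an object of $\CC_3$ by an object of $\CC_4$.
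\end{proof}

Let us fix the notation for a proper surface $\bX$, with normalization $X^*$. Choose a finite sub-scheme $Z\subset X^*$ with smooth complement $X$. Choose a desingularization $\Xp\to X^*$, which is an isomorphism over $X$, and such that $\ip:D=\Xp-X\hookrightarrow\Xp$ is a divisor with normal crossings and smooth components $D_m$. The morphism $M_2(D)\to M(\Xp)$ is a split monomorphism, whose cokernel is $M^{!*}(\bX)$ \cite[Thm.~2.2, Def.~2.3]{W1}. We have $M_n^{!*}(\bX)=M_n(\Xp)$ for $n\ne2$, and localization gives an exact triangle
\begin{equation}\label{loc}
M_{\le1}(D)\stackrel{\ip_*}{\longto}M^{!*}(\bX)\longto M^c(X) \; .
\end{equation}

Here is our main result.

\begin{Thm}\label{Main}
(i)~Let $Y$ be any scheme of dimension at most two. There is an exact triangle
\[
K(Y)\stackrel{\BE}{\longto}M_2^!(Y)\longto M_2^c(Y)\longto K(Y)[1] \; ,
\]
where $M_2^!(Y)\in\CC_2$ is a Chow motive, and $K(Y)\in\CC_1$ has no toric part. \\
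(ii)~Every morphism $M_2^c(Y)\to M_2^c(Y')$ extends uniquely to a morphism of such triangles. In particular, the triangle is unique up to unique isomorphism, and functorial for all morphisms $M^c(Y)\to M^c(Y')$ in $DM$. \\
(iii)~Let $\bX$ be any proper surface. Then $M_2(X^*)=M_2^c(X)$, and
\[
M_2^!(X)=M_2^{!*}(\bX)\; ,\quad K(X)=K:=\ker\bigl(M_1(D)\to M_1(\Xp)\bigr) \; .
\]
The restriction of $\ip_*$ to $K$ lifts uniquely to $M^{!*}_{\ge2}(\bX)$, and $\BE$ is the composition
\[
K\longto M^{!*}_{\ge2}(\bX)\longto M^{!*}_2(\bX) \; .
\]
\end{Thm}

\begin{proof}
(i)~Use the triangle \eqref{tri}. Put $B=M(S)\oplus M^c(Z)$, and let $B'$ be the cone of $M_2(E)\to B$. By Lemma~\ref{3B}, $B'$ has a K\"unneth filtration, and $B'_2$ is a Chow motive. The octahedral axiom gives a triangle $M_{\le1}(E)\to B'\to M^c(Y)$, to which we apply Lemma~\ref{3A}. The kernel occurring there is a sub-object of $M_1(E)$. It has no toric part, since $E$ is proper.

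(ii)~Let $P\in\CC_2$ be a Chow motive, and let $N\in\CC_1$ have no toric part. Then $\Hom(P,N)=0$ by Lemma~\ref{2B}. Also $N[1]$ is an extension of $P'[2]$ by $P''[1]$, for Chow motives $P'$ and $P''$, whence $\Hom(P,N[1])=0$. Now apply \cite[Prop.~1.1.9]{BBD} and Proposition~\ref{2D}.

(iii)~Apply Lemma~\ref{3A} to $M(Z)\to M(X^*)\to M^c(X)$ and to \eqref{loc}. Then use the uniqueness in (ii).
\end{proof}

\begin{Rem}\label{3D}
(a)~If all geometric components of $D$ are of genus zero, then $M_1(D)[-1]$ is an Artin motive. Its morphism to $M_1(\Xp)[-1]$ is zero for reasons of weight. Thus $K=M_1(D)$, and $\BE$ is the morphism of \cite[Thm.~6.6]{W1}. The description of its cone confirms \cite[Rem.~6.7~(a)]{W1}. \\
(b)~In general, the homology sequence of the triangle in (iii) is
\[
0\longto IH_2(\bX)\longto H_2^{BM}(X)\longto\ker\bigl(H_1(D)\to H_1(\Xp)\bigr)\longto0 \; .
\]
(c)~Let $N\in\CC_1$, and let $g:N\to M(D)$ be a morphism whose component $g_1:N\to M_1(D)$ factors through $K$. Then $\ip_*g$ lifts uniquely to $M_{\ge2}(\Xp)$, and the image of the lift in $M_2^{!*}(\bX)$ is $\BE\circ g_1$. This follows from (iii) and the uniqueness of lifts. \\
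(d)~For the same reason, $\BE$ commutes with push-forward under any morphism $\Xp\to\Xp'$ of desingularizations mapping $D$ to $D'$.
\end{Rem}

The algebraic part of $\BE$ is computed by restricting line bundles, as in Carlson's Hodge theoretic result \cite{Ca}. By \cite[Prop.~7.6]{W1}, $\Pic(D)=\Hom(M(D),\BL)$, compatibly with restriction from $\Xp$ and to the $D_m$. Hence $\Hom(M_1(D),\BL)$ is the space $\Pic^0(D)$ of classes of degree zero on all $D_m$. Let $\ell\in\Pic(\Xp)$ be of degree zero on all $D_m$. Then $c_1(\ell):M(\Xp)\to\BL$ factors through $M^{!*}(\bX)$, and induces a morphism $c_1(\ell):M_2^{!*}(\bX)\to\BL$.

\begin{Prop}\label{3E}
We have $\Hom(K,\BL)=\Pic^0(D)/\ip^*\Pic^0(\Xp)$. Under this identification, $c_1(\ell)\circ\BE$ is the class of $\ip^*\ell$.
\end{Prop}

\begin{proof}
On $\CC_1$, the functor $\Hom(\,\cdot\,,\BL)$ is an $\mathrm{Ext}^1$ in $\CM$. It is therefore right exact, by Theorem~\ref{1A}~(i). Apply it to $0\to K\to M_1(D)\to M_1(\Xp)$. The second claim follows from Theorem~\ref{Main}~(iii).
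\end{proof}

\section{Extension to the whole of $M_1(D)$}\label{4}

We keep the notation of Theorem~\ref{Main}~(iii).

\begin{Thm}\label{4A}
For every proper surface $\bX$, the sub-object $K$ has a canonical complement in $M_1(D)$. Extending $\BE$ by zero on it, one obtains a canonical morphism
\[
M_1(D)\longto M_2^{!*}(\bX) \; .
\]
It is independent of $Z$ and of $\Xp$, and compatible with isomorphisms of surfaces.
\end{Thm}

\begin{proof}
The sub-object $J=\bigoplus_mM_1(D_m)$ of $M_1(D)$ is its part of weight $-1$, and $M_1(\Xp)$ is pure of that weight. Hence $J$ and $M_1(D)$ have the same image in $M_1(\Xp)$. Now $J$ is the isogeny class of the Jacobian of the normalization of $D$, which is canonically polarized. Let $J'\subset J$ be the orthogonal complement of $J\cap K$. It maps isomorphically onto the image of $M_1(D)$. Thus $M_1(D)=K\oplus J'$.

Any two desingularizations are dominated by a third, obtained by blowing up points. This only adds curves of genus zero to $D$, and changes neither $M_1(D)$ nor the polarized object $J$. Conclude by Remark~\ref{3D}~(d).
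\end{proof}

Unlike $\BE$, this morphism does not commute with push-forward, and no other choice does.

\begin{Thm}\label{4B}
There is no family of morphisms $\BE':M_1(D)\to M_2^{!*}(\bX)$, indexed by the normal proper complex surfaces $\bX$, which extend $\BE$ and commute with push-forward under all birational morphisms.
\end{Thm}

\begin{proof}
Assume that such a family exists, and fix an elliptic curve $G$. Consider first a ruled surface over $G$ having a section $C$ of negative self-intersection. It is of the form $\BP(\CO\oplus\CN)$, and contraction of $C$ gives a projective cone $V$, with $M_2^{!*}(V)=\BL$. For a suitable origin on $G$, inversion preserves $\CN$. It then lifts to an automorphism of $V$, which acts by $-1$ on $M_1(C)$ and by $+1$ on $M_2^{!*}(V)$. Hence $\BE'=0$ for $V$.

Choose distinct points $p_1,p_2,q_1,q_2$ of $G$, such that $p_1-p_2$ is of infinite order. Let $\Xp$ be the blow-up of $G\times\BP^1$ in the four points $(p_i,0)$ and $(q_i,\infty)$. The strict transforms $C_0$ and $C_\infty$ of $G\times\{0\}$ and $G\times\{\infty\}$ have self-intersection $-2$. There are four reducible fibres over $G$. Each consists of two $(-1)$-curves $e_i$ and $e'_i$, where $e_i$ is the one meeting $C_0$. We number them so that $e_1$, $e_2$ lie over $p_1$, $p_2$.

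Contracting the $e'_i$, and then $C_0$, gives a cone $V_0$. Contracting $e_i$ instead of $e_i'$, for one index $i$, gives a cone $V_i$. Let $X_0$ be the surface obtained from $\Xp$ by contracting only $C_0$; it is a blow-up of $V_0$ in four smooth points. It maps birationally to $V_0,\ldots,V_4$. Write $f$ for the class of a fibre. The ample generators of the five cones pull back to the numerical classes
\[
C_0+2f \quad\text{and}\quad C_0+e_i+f\; ,\quad 1\le i\le4 \; .
\]
These form a basis of the orthogonal complement of $C_0$ in the N\'eron--Severi space of $\Xp$, which has dimension six. As $t_2(\Xp)=0$, push-forward is an isomorphism $M_2^{!*}(X_0)\to\bigoplus_iM_2^{!*}(V_i)$. Hence $\BE'=0$ for $X_0$. By symmetry, $\BE'=0$ for the contraction $X_\infty$ of $C_\infty$.

Gluing $X_0-C_\infty$ and $X_\infty-C_0$, we get a normal proper surface $\bX$, dominated by $X_0$ and $X_\infty$. For it, $M_1(D)=M_1(C_0)\oplus M_1(C_\infty)$, so $\BE'=0$. But $\CO(e_1-e_2)$ restricts to $(p_1-p_2,0)$ in $\Pic^0(D)=(G\times G)(\BC)\otimes\BQ$, and $\Pic^0(\Xp)$ is the diagonal. Proposition~\ref{3E} shows that $\BE\ne0$, a contradiction.
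\end{proof}

\section{All extensions occur}\label{5}

In this section, $k$ is algebraically closed. Fix a connected smooth projective surface $S$, and an object $N\in\CC_1$ without toric part.

\begin{Thm}\label{5A}
Let $e:N\to M_2(S)$ be any morphism. Then there are a normal projective surface $\bX$ birational to $S$, a monomorphism $a:N\to K$, and a split epimorphism $b:M_2^{!*}(\bX)\to M_2(S)$, such that $e=b\circ\BE\circ a$.
\end{Thm}

The first step is to support $e$ on a curve.

\begin{Lem}\label{5B}
Every morphism $N\to M(S)$ lifts to a morphism $g:N\to M(C)$, for a reduced curve $C\subset S$, such that $g_1:N\to M_1(C)$ is a monomorphism.
\end{Lem}

\begin{proof}
Write $N[-1]=[\BZ^r\to A]$, with $A$ an Abelian variety. Choose a connected smooth projective curve $T$ such that, up to isogeny, $A\subset\Jac T$. Then $N$ is an extension of $\BQ^r[1]$ by a direct factor of $M(T)$. For $U\subset S$ open,
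\[
\Hom(M(T),M^c(U))=CH^2(T\times U)\; ,\quad \Hom(\BQ[1],M^c(U))=CH^2(U,1) \; .
\]
Elements of these groups are represented by cycles of dimension one, which disappear when $U$ is shrunk. Hence $\varinjlim_U\Hom(N,M^c(U))=0$. By localization, our morphism lifts to $M(C')$ for some curve $C'\subset S$.

It now suffices to lift the \emph{zero} morphism to a curve $C''$ having no component in common with $C'$, in such a way that the component of degree one is a monomorphism. Indeed, $M_1(C')\oplus M_1(C'')$ injects into $M_1(C'\cup C'')$, so the sum of the two lifts will do.

Write the image in $\Jac T$ of the $i$-th basis vector of $\BZ^r$ as a non-empty sum $\sum_j(x_{ij}-y_{ij})$, all points $x_{ij}$, $y_{ij}$ being distinct. Let $T'$ be the nodal curve obtained by identifying each $x_{ij}$ with $y_{ij}$. The one-motive $M_1(T')[-1]$ is given by $\bigoplus_{ij}\BZ\to\Jac T$, with images the $x_{ij}-y_{ij}$. So $N$ embeds into $M_1(T')$. A general projection maps $T'$ birationally onto a plane curve $T''$, and is injective on $M_1$. We get a morphism $g'':N\to M(T'')$ such that $g''_1$ is a monomorphism.

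Consider its image in $M(\BP^2)=\BQ\oplus\BL\oplus\BL^2$. We have $\Hom(N,\BQ)=0$. We also have $\Hom(N,\BL^2)=0$, because $CH^2(T)$ and $CH^2(k,1)$ vanish. The remaining component can be cancelled by adding to $g''$ a morphism $N\to M_2(T'')=\BL$. Thus we may assume that $g''$ lifts zero.

Choose a finite surjective, hence flat, morphism $\phi:S\to\BP^2$. Moving $T''$ by $PGL_3$, we may assume that $C''=\phi^{-1}(T'')$ has no component in common with $C'$. Then $\phi^*g'':N\to M(C'')$ lifts zero. Its component of degree one is a monomorphism, since $\phi_*\phi^*=\deg\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{5A}]
Using \eqref{CK}, view $e$ as a morphism to $M(S)$, and lift it to $M(C)$ as in Lemma~\ref{5B}. Let $S'\to S$ be a composition of blow-ups in points of $C$, such that the reduced pre-image $C'$ of $C$ has normal crossings and smooth components $C'_m$. Since $M(S')\to M(S)$ is a split epimorphism, the blow-up square shows that $M(C')\to M(C)$ is one, too. So $e$ lifts to $g:N\to M(C')$, and $a:=g_1$ is a monomorphism. Its image in $M_1(S')=M_1(S)$ is zero.

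As in the proof of Proposition~\ref{3E}, the map $\Pic^0(C')\to\Hom(N,\BL)$ induced by $a$ is surjective. For each $m$, we can therefore find $\xi_m\in\Pic(C')$, of degree $\delta_{mn}$ on $C'_n$, such that $c_1(\xi_m)\circ g=0$. Represent the $\xi_m$ by $\BQ$-divisors supported in a finite set $\Sigma_0$ of smooth points of $C'$.

Choose a divisor $H$ on $S'$ so ample that $H-C'$ is very ample, and that $\CO(H)$ has a section $s$ cutting out on $C'$ a reduced set $\Sigma\supset\Sigma_0$ of smooth points. Let $\Xp$ be the blow-up of $S'$ in $\Sigma$, and $D\cong C'$ the strict transform of $C'$. The linear system spanned by $s$ and by the sections of $\CO(H)$ vanishing on $C'$ has base scheme $\Sigma$. It defines a morphism from $\Xp$ to a projective space. This morphism has $D$ as one of its fibres, and is injective outside $D$. Its Stein factorization is a normal projective surface $\bX$, with exceptional divisor $D$. By the above, $a$ factors through $K$.

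Replacing each point of $\Sigma_0$ by its exceptional curve, we extend $\xi_m$ to a $\BQ$-divisor $\tilde\xi_m$ on $\Xp$, which is contracted by $\pi:\Xp\to S$. Put
\[
\beta:=\pi_*-\sum_m[\pi_*D_m]\circ c_1(\tilde\xi_m):M(\Xp)\longto M(S) \; ,
\]
where $[\pi_*D_m]:\BL\to M(S)$ is the cycle class. Since $\tilde\xi_m\cdot D_n=\delta_{mn}$, the morphism $\beta$ kills $M_2(D)$. It thus induces $b:M_2^{!*}(\bX)\to M_2(S)$. Since $\pi_*\tilde\xi_m=0$, we have $\beta\pi^*=\mathrm{id}$, so $b$ is a split epimorphism. Since $c_1(\xi_m)\circ g=0$, we have $\beta\,\ip_*g=e$. Remark~\ref{3D}~(c) now gives $b\circ\BE\circ a=e$.
\end{proof}

\begin{Rem}
Let $k=\BC$ and $p_g(S)>0$. By \cite{Mf}, $\Hom(\BQ,t_2(S))\ne0$. Any zero-cycle lies on a smooth curve $T\subset S$, so $\Hom(M_1(T),t_2(S))\ne0$ for some $T$. Thus $\BE$ can have a non-zero transcendental component on the Abelian part of $K$. Such extensions are seen neither in genus zero, nor by Proposition~\ref{3E}.
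\end{Rem}

\section{Hilbert--Blumenthal surfaces}\label{6}

From now on, $k=\BC$. Let $F$ be a real quadratic field, and write $x_1,x_2$ for the two real images of $x\in F$. Let $\Gamma\subset PGL_2^+(F)$ be a group containing with finite index the image of a principal congruence subgroup $\Gamma(n)\subset SL_2(\CO_F)$. Let $\bX=X^*$ be the Baily--Borel compactification of $\Gamma\backslash\FH^2$, and $Z$ the set of cusps and elliptic points. We recall some facts from \cite[Chap.~II and IV]{G1}.

All components of $D$ are rational. They form a tree over each elliptic point, and a polygon $D_c$ over each cusp $c$. Move $c$ to infinity. Its stabilizer then consists of maps $\tau\mapsto\varepsilon\tau+m$. The translations form a lattice $\Fm_c\subset F$, and the multipliers $\varepsilon$ form an infinite cyclic group $V_c$ of totally positive units. The polygon is the quotient of an infinite chain by $V_c$. Hence
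\[
K=M_1(D)=H_1(D,\BQ)\otimes\BQ[1]\; ,\quad H_1(D,\BQ)=\bigoplus_cV_c\otimes\BQ \; ,
\]
and we may view $\BE$ as a linear map $H_1(D,\BQ)\to\Hom(\BQ[1],M_2^{!*}(\bX))$.

We have $\Omega^1_X=\CL_1\oplus\CL_2$, where $\CL_j$ is generated on $\FH^2$ by $d\tau_j$. Let $\ell_j\in\Pic(\Xp)$ be the extension of $\CL_j$ of degree zero on all $D_m$. Then
\[
\ell_1^2=\ell_2^2=0\; ,\quad \ell_1\cdot\ell_2=\chi>0 \; ,
\]
where $\chi$ is the orbifold Euler number of $\Gamma\backslash\FH^2$. Along the infinite chain, $\ell_j$ is trivialized by $d\tau_j$, which $\varepsilon\in V_c$ multiplies by $\varepsilon_j$ (compare \cite[Lemma~1.2]{Cs}). For $\lambda\in\BC^*$, write $\{\lambda\}:\BQ[1]\to\BL$ for its class. By Proposition~\ref{3E}, we may normalize the sign of the identification $H_1(D_c,\BZ)=V_c$ by
\begin{equation}\label{mono}
c_1(\ell_1)\circ\BE(\varepsilon)=\{\varepsilon_1\} \; .
\end{equation}
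For $\ell\in\Pic(\Xp)$, denote by $\ell\otimes\lambda$ the composition of $\{\lambda\}$ with the cycle class $\BL\to M_2^{!*}(\bX)$ of $\ell$.

\begin{Thm}\label{6A}
For every cusp $c$ and every $\varepsilon\in V_c$,
\[
\BE(\varepsilon)=\frac1\chi\,(\ell_2-\ell_1)\otimes\varepsilon_1
\quad\text{in}\quad \Hom\bigl(\BQ[1],M_2^{!*}(\bX)\bigr) \; .
\]
\end{Thm}

Since $(\ell_2-\ell_1)^2\ne0$, the class $\ell_2-\ell_1$ splits off a factor $\BL$ of $M_2^{!*}(\bX)$, with orthogonal complement $P$, say. As $\CO_F^*$ is of rank one, Theorems~\ref{Main} and \ref{6A} imply the following.

\begin{Cor}
Let $h$ be the number of cusps, and $\varepsilon$ any unit of $F$ of infinite order. Then
\[
M_2^c(X)\cong P\oplus\BQ^{h-1}[2]\oplus\bigl[\BZ\xrightarrow{\,1\mapsto\varepsilon_1\,}\BG_m\bigr][2] \; .
\]
\end{Cor}

\begin{Rem}
Extension of the base field is faithful on motives with rational coefficients. So Theorem~\ref{6A} holds over any subfield of $\BC$ over which its terms are defined. For $\Gamma=PSL_2(\CO_F)$, one has $\chi=2\zeta_F(-1)$, in accordance with the exponent found in \cite{Cs}.
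\end{Rem}

Let us prepare the proof. If $\Gamma'\subset\Gamma$ is of index $d$, push-forward induces the inclusions $V_{c'}\subset V_c$, and maps $\ell'_j$ to $d\ell_j$, while $\chi'=d\chi$. By Remark~\ref{3D}~(d), \emph{we may assume that $\Gamma=\Gamma(n)$, with $n\ge3$}. Then $X=\Gamma\backslash\FH^2$ carries a projective Abelian scheme $\CA$ of relative dimension two, with an action of $\CO_F$ \cite{R}. Topologically,
\[
\CA(\BC)=\Gamma\backslash\bigl(\FH^2\times\Lambda_\BR/\Lambda\bigr)\; ,\quad\Lambda=\CO_F^2 \; .
\]
The normal bundle of the zero section $s_0$ is $\CN_1\oplus\CN_2$, where $x\in\CO_F$ acts on $\CN_j$ by $x_j$. The Kodaira--Spencer isomorphism gives $\CN_j^{\otimes-2}\cong\CL_j$. \\

We need motivic cohomology equivariant under one automorphism. Let $Y$ be a smooth variety, and $u$ an automorphism of $Y$. Form the homotopy coequalizer of $\mathrm{id}$ and $u$ in simplicial presheaves, and let $H^i_u(Y,j)$ be its motivic cohomology with coefficients in $\BQ(j)$. These groups are functorial and homotopy invariant, and have products and variants with supports. They map to the singular cohomology of the mapping torus of $u$ on $Y(\BC)$. There is a long exact sequence
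\begin{equation}\label{wang}
\cdots\to H^{i-1}(Y,\BQ(j))\to H^i_u(Y,j)\to H^i(Y,\BQ(j))\xrightarrow{1-u^*}H^i(Y,\BQ(j))\to\cdots ,
\end{equation}
and likewise with supports. We shall use three properties.
\begin{enumerate}
\item[(1)] Let $W\subset Y$ be smooth, closed, $u$-stable and of codimension $j$. Then $H^i_W(Y,\BQ(j))=0$ for $i<2j$. By \eqref{wang}, its class with supports lifts uniquely to an equivariant class, whose image in $H^{2j}_u(Y,j)$ we denote by $[W]$. By uniqueness, these classes are compatible with transversal pull-backs and intersections.
\item[(2)] If $u=\mathrm{id}$, then $H^i_u(Y,j)=H^i(Y,\BQ(j))\oplus\theta\cup H^{i-1}(Y,\BQ(j))$, where $\theta$ is the generator of $H^1(S^1,\BZ)$.
\item[(3)] Since $\BZ(1)=\BG_m[-1]$, the group $H^2_u(Y,1)$ is that of $u$-linearized line bundles, tensored with $\BQ$. If $u=\mathrm{id}$, a bundle $\CN$ linearized by a scalar $\lambda$ has class $c_1(\CN)+\theta\cup\{\lambda\}$, for a suitable choice of the sign of $\theta$.
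\end{enumerate}

Fix a totally positive unit $u\equiv1 \bmod n$, with $u_1>1$. It acts on $\CA$ over $X$. The kernel $\CA[n]$ is a disjoint union of $n^4$ sections, all fixed by $u$.

\begin{Lem}\label{6D}
All sections in $\CA[n]$ have the same class in $H^4_u(\CA,2)$. Furthermore, $s_0^*[s_0]=0$ in $H^4_u(X,2)$.
\end{Lem}

\begin{proof}
By \cite[Thm.~3.1]{DeM}, the relative Chow motive of $\CA$ over $X$ is a direct sum of motives on which $[n]$ acts by powers of $n$. Hence $[n]^*$ is bijective on the motivic cohomology of $\CA$ (see \cite[Sect.~3]{W2}). By \eqref{wang}, it is bijective on $H^4_u(\CA,2)$. Translation $t_x$ by a section $x$ in $\CA[n]$ commutes with $u$, and $[n]\circ t_x=[n]$. So $t_x^*$ is the identity on $H^4_u(\CA,2)$, and $[x]=[s_0]$. It follows that $[n]^*[s_0]=n^4[s_0]$. Since $[n]\circ s_0=s_0$, we get $s_0^*[s_0]=n^4s_0^*[s_0]$.
\end{proof}

The second statement is an equivariant form of the vanishing of the top Chern class of the Hodge bundle \cite{G2}. It has the following consequence.

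\begin{Prop}\label{6E}
The element $(\ell_2-\ell_1)\otimes u_1$ lies in the image of $\BE$.
\end{Prop}

\begin{proof}
Deformation to the normal bundle is $u$-equivariant. By (1) and homotopy invariance, $s_0^*[s_0]$ can be computed in $\CN_1\oplus\CN_2$. There, the zero section is the transversal intersection of $\CN_1$ and $\CN_2$. Lemma~\ref{6D} and (3) give
\[
\bigl(c_1(\CN_1)+\theta\cup\{u_1\}\bigr)\cup\bigl(c_1(\CN_2)+\theta\cup\{u_2\}\bigr)=0 \; .
\]
Take the coefficient of $\theta$, and use $u_1u_2=1$. We find that
\[
\bigl(c_1(\CL_2)-c_1(\CL_1)\bigr)\cup\{u_1\}=0
\quad\text{in}\quad H^3(X,\BQ(2))=\Hom(\BQ[1],M^c(X)) \; .
\]
By localization, the morphism $\BQ[1]\to M(\Xp)$ given by $c_1(\ell_2-\ell_1)\cup\{u_1\}$ factors through $M(D)$. Apply Remark~\ref{3D}~(c).
\end{proof}

When there is only one cusp, this already determines $\BE$. In general, we need relations between the cusps, which come from Eisenstein classes. The last step of the next proof is modelled on Beilinson's treatment of modular curves \cite{Be}.

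\begin{Prop}\label{6F}
The linear map $\BE$ is of rank at most one.
\end{Prop}

\begin{proof}
\emph{Step 1: relations.} Let $\eta\in H^2(X,\BQ(2))=\Hom(\BQ[2],M^c(X))$. Its boundary $g:\BQ[1]\to M(D)$ satisfies $\ip_*g=0$. By Remark~\ref{3D}~(c), $g_1\in H_1(D,\BQ)$ lies in $\ker\BE$. This element can be computed in singular cohomology. Let $T_c\cong F_\BR/\Fm_c$ be a torus $\mathrm{Im}\,\tau=\mathrm{const}$ near $c$. It is isotopic to the torus surrounding a double point of $D_c$. So, up to a fixed normalization, the coefficient in $g_1$ of the loop $D_c$ is $\int_{T_c}\eta$.

\emph{Step 2: Eisenstein classes.} Let $\alpha,\beta:F^2/\Lambda\to\BQ$ be $\Gamma$-invariant functions with finite, disjoint supports, each of total sum zero. Choose a multiple $n'$ of $n$ killing the supports, and a power $u'=u^r\equiv1\bmod n'$, $r>0$. Let $f:X'\to X$ be the covering of level $n'$, and $\CA'=f^*\CA$. We view $\alpha$ and $\beta$ as combinations of sections of $\CA'$. By Lemma~\ref{6D}, applied in level $n'$, the class of $\alpha$ in $H^4_{u'}(\CA',2)$ is zero. So there is a class $\xi\in H^3_{u'}(\CA'-|\alpha|,2)$ with residue $\alpha$. Let $\eta'\in H^2(X',\BQ(2))$ be the coefficient of $\theta$ in $\sum_y\beta(y)\,y^*\xi$, and put $\eta=f_*\eta'$.

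Let $\Lambda^*\subset\Hom_\BQ(F^2,\BQ)$ be the dual lattice of $\Lambda$. Write $\ee(z)=e^{2\pi iz}$ and
\[
\hat\alpha(\mu)=\sum_x\alpha(x)\,\ee(-\mu(x))\; ,\quad\mu\in\Lambda^* \; .
\]
A cusp $c$ is an orbit of $F$-lines in $F^2$. Choose a non-zero $\mu_c\in\Lambda^*$ vanishing on one of them. For a bounded $\Gamma$-invariant function $\phi$ on $\Lambda^*$, define $\rho(\phi)=(\rho_c(\phi))_c\in\BC^h$ by
\[
\rho_c(\phi)=\sum_{x\in F^*/u^\BZ,\ x\mu_c\in\Lambda^*}\frac{\phi(x\mu_c)}{\Nm(x)^2} \; .
\]
The sum converges absolutely. It is well defined: in a decomposition of $\Lambda$ adapted to the line, the matrix $\mathrm{diag}(u^{-1},u)$ lies in $\Gamma$, so $\phi(ux\mu_c)=\phi(x\mu_c)$.

The integral of $\eta'$ over a component $T'$ of $f^{-1}(T_c)$ is the integral of $\xi$ over the cycle $\beta$, in the part of the mapping torus lying over $T'\times S^1$. It is computed in Proposition~\ref{7A} below. All components give the same value, since $\alpha$ and $\beta$ are $\Gamma$-invariant. Adding up, we get
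\[
\int_{T_c}\eta=r\deg(f)\,\kappa_c\,\rho_c\bigl(\hat\alpha\,\overline{\hat\beta}\,\bigr) \; ,
\]
where $\kappa_c\ne0$ does not depend on $\alpha$, $\beta$, $n'$ or $r$. Rescale the coordinates of $H_1(D,\BC)$ by the $\kappa_c$, and let $R\subset\BC^h$ be the subspace corresponding to $(\ker\BE)\otimes\BC$. By Step~1, $\rho(\hat\alpha\overline{\hat\beta})\in R$.

\emph{Step 3: $R+\BC\rho(1)=\BC^h$.} We repeatedly use dominated convergence, and the fact that subspaces of $\BC^h$ are closed. Let $\alpha$ be as above, with $\alpha(0)=0$. For $m$ prime to the orders of the points of $|\alpha|$, take
\[
\beta=1_{\{0\}}-m^{-4}\,1_{m^{-1}\Lambda/\Lambda}\; ,\quad\text{so that}\quad\hat\beta=1-1_{m\Lambda^*} \; .
\]
Letting $m\to\infty$, we get $\rho(\hat\alpha)\in R$. By linearity and Fourier inversion, $\rho(\phi)\in R$ for every periodic $\Gamma$-invariant $\phi$ whose mean value and value at $0$ both vanish.

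For an arbitrary periodic $\Gamma$-invariant $\phi$, choose constants $a_m,b_m$ such that $\phi-a_m-b_m1_{m\Lambda^*}$ satisfies these two conditions. As $m\to\infty$, they remain bounded, and $a_m$ converges. Hence $\rho(\phi)\in R+\BC\rho(1)$.

Apply this to the characteristic functions of $\Gamma\mu_c+m!\,\Lambda^*$. They decrease to the characteristic function of a set of vectors $\mu\in\Lambda^*$, each of the form $\gamma\mu_c$ with $\gamma$ in the adelic principal congruence subgroup $\widehat\Gamma$ of level $n$. We claim that this set is $\Gamma\mu_c$. Indeed, write $\mu=\gamma'\mu_c$ with $\gamma'\in SL_2(F)$. Then $\gamma'^{-1}\gamma$ is a finite adelic point of the stabilizer of $\mu_c$, which is an additive group. Its $F$-points are dense, so we may modify $\gamma'$ to lie in $\widehat\Gamma\cap SL_2(F)=\Gamma$.

Thus $\rho(1_{\Gamma\mu_c})\in R+\BC\rho(1)$. The coordinate of this vector at $c$ is positive, and all its other coordinates are zero.
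\end{proof}

\begin{proof}[Proof of Theorem~\ref{6A}]
We have $c_1(\ell_1)\circ\bigl((\ell_2-\ell_1)\otimes u_1\bigr)=\chi\{u_1\}\ne0$. By Propositions~\ref{6E} and \ref{6F}, the image of $\BE$ is the line spanned by $(\ell_2-\ell_1)\otimes u_1$, and $c_1(\ell_1)$ is injective on this line. As $\CO_F^*$ is of rank one, both sides of the asserted formula lie on it. They have the same image under $c_1(\ell_1)$, by \eqref{mono}.
\end{proof}

\section{Computation of a linking number}\label{7}

It remains to evaluate the integral used in Step~2 above. The computation is purely topological. Results of the same kind are due to Nori \cite{N}, Kings \cite{Ki} and Graf \cite{Gr}; we give a direct proof of the formula we need.

Identify $F_\BR$ with $\BR^2$, with componentwise multiplication. In a basis adapted to the cusp, $\Lambda=\Fa\oplus\Fb$ for fractional ideals $\Fa,\Fb$. Let $\Fm\subset F$ be a lattice with $\Fm\Fb\subset\Fa$, and $u$ a totally positive unit with $u_1>1$. Let $\CT$ be the quotient of the space of $(v,w,b,t)\in\BR^2\times\BR^2\times\BR^2\times\BR$ by the translations of $(v,w)$ by $\Lambda$, and by the maps
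\[
(v,w,b,t)\mapsto(v+mw,w,b+m,t)\ \ (m\in\Fm)\; ,\quad (v,w,b,t)\mapsto(uv,uw,b,t+1) \; .
\]
It is a compact oriented manifold of dimension seven, fibred in tori over $B=\BR^2/\Fm\times\BR/\BZ$. A point of $F^2/\Lambda$ fixed by $\Fm$ and $u$ defines a \emph{torsion section} $B\to\CT$, and a translation of $\CT$. We view an element $\lambda$ of the trace dual $\Fb^*$ as the linear form $\lambda\cdot w=\lambda_1w_1+\lambda_2w_2$.

\begin{Prop}\label{7A}
Let $\alpha$ and $\beta$ be rational linear combinations of torsion sections, of degree zero and with disjoint supports. Let $\xi\in H^3(\CT-|\alpha|,\BQ)$ have residue $\alpha$. Then
\[
\int_\beta\xi=\pm\frac{\vol(\Fm)}{16\pi^4\vol(\Lambda)}
\sum_{\lambda\in(\Fb^*-\{0\})/u^\BZ}\frac{\hat\alpha(\lambda)\,\overline{\hat\beta(\lambda)}}{\Nm(\lambda)^2} \; ,
\]
where the sign depends only on the orientations.
\end{Prop}

\begin{proof}
We construct a primitive of a Thom form of $\alpha$, whose support is disjoint from $|\beta|$. Outside this support, the primitive is closed and has residue $\pm\alpha$. Applied to $\beta$, the construction shows that $\beta$ is homologous to zero in $\CT$. Hence $\int_\beta\xi$ only depends on the residue of $\xi$, and equals, up to sign, the integral of our primitive over $\beta$.

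\emph{Step 1: a Thom form.} Let $\psi$ be a smooth function on $\BR$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For small $\delta>0$, put
\[
s_j=\delta^{-1}u_j^{-t}\; ,\quad\varrho=d\psi(s_1w_1)\wedge d\psi(s_2w_2) \; .
\]
We may view $\varrho$ as a closed form on $\CT$, supported near $w=0$. There, $(v-bw,t)$ defines a map to the mapping torus $\CT_1$ of $u$ on $\BR^2/\Fa$. Let $\varrho'$ be a Thom form of the zero section of $\CT_1$, with small support. The product of $\varrho$ and of the pull-back of $\varrho'$ is a Thom form of the zero section of $\CT$.

Since $u$ does not have the eigenvalue one, $H^2(\CT_1,\BR)$ injects into the cohomology of the fibre. So $\varrho'=dv_1\wedge dv_2/\vol(\Fa)+d\sigma$ for a one-form $\sigma$. The error term $\varrho\wedge d\sigma$ has the primitive $\varrho\wedge\sigma$. This primitive and its translates restrict to zero on every torsion section, because both factors of $\varrho$ become multiples of $dt$ there. We may therefore replace the Thom form by $\pm\vol(\Fa)^{-1}\Theta$, where $\Theta$ is the sum of the $\Fb$-translates of $\Theta_1\wedge\Theta_2$, and
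\[
\Theta_j=d\psi(s_jw_j)\wedge d(v_j-b_jw_j)=d\bigl(\psi(s_jw_j)\,(\omega_j-w_j\,db_j)\bigr)\; ,\quad\omega_j=dv_j-b_j\,dw_j \; .
\]

\emph{Step 2: Fourier expansion.} The forms $\omega_j$, $dw_j$, $db_j$, $dt$ are invariant under $\Fm$ and under all translations of $(v,w)$. We expand in $w$, with respect to this frame. Let $f$ be the Fourier transform of $\psi'$, and $g(z)=f(z)-zf'(z)$. Both are Schwartz functions, and $g(0)=1$. Away from $\lambda=0$, the Fourier transforms of $\psi(sw)$ and of $w\psi(sw)$ are $f(\lambda/s)/(2\pi i\lambda)$ and $-g(\lambda/s)/(4\pi^2\lambda^2)$, respectively. Hence the Fourier mode of $\Theta_j$ at $\lambda_j\ne0$ is $dP_j^\lambda$, where
\[
P_j^\lambda=\ee(\lambda_jw_j)\Bigl(\frac{f(\lambda_j/s_j)}{2\pi i\lambda_j}\,\omega_j+\frac{g(\lambda_j/s_j)}{4\pi^2\lambda_j^2}\,db_j\Bigr) \; .
\]
Let $\Theta_\alpha$ be the combination of translates of $\Theta$ given by $\alpha$. We have $\hat\alpha(0)=0$, and both coordinates of a non-zero $\lambda\in\Fb^*$ are non-zero. By Poisson summation, $\Theta_\alpha=dG$, with
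\[
G=\frac1{\vol(\Fb)}\sum_{\lambda\in\Fb^*-\{0\}}\hat\alpha(\lambda)\,P_1^\lambda\wedge dP_2^\lambda \; .
\]
The series converges locally uniformly with all its derivatives. Indeed, $f$ and $g$ are Schwartz functions, and $1/|\lambda_j|=O(\|\lambda\|)$, since $|\Nm\lambda|$ is bounded from below. The action of $u$ pulls back $P_j^\lambda$ to $u_j^2P_j^{u\lambda}$. As $u_1u_2=1$ and $\hat\alpha(u\lambda)=\hat\alpha(\lambda)$, the form $G$ descends to $\CT$.

\emph{Step 3: integration.} On a torsion section $y$, the $w_j$ are constant and the $\omega_j$ vanish. So $P_1^\lambda\wedge dP_2^\lambda$ restricts to
\[
\frac{\ee(\lambda\cdot w(y))}{16\pi^4\Nm(\lambda)^2}\;g(\delta\lambda_1u_1^t)\,db_1\wedge d\bigl(g(\delta\lambda_2u_1^{-t})\bigr)\wedge db_2 \; .
\]
Integrate over $B$, and unfold the sum over each $u^\BZ$-orbit into an integral over $t\in\BR$. Substituting $z=\delta\lambda_2u_1^{-t}$, we obtain the formula of the proposition, except that the term of index $\lambda$ is multiplied by
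\[
I_\lambda(\delta)=-\int_0^{\pm\infty}g\bigl(\delta^2\Nm(\lambda)/z\bigr)\,g'(z)\,dz \; ,
\]
the sign of the upper limit being that of $\lambda_2$. We have $|I_\lambda(\delta)|\le\sup|g|\cdot\int|g'|$. As $\delta\to0$, $I_\lambda(\delta)$ tends to $g(0)^2=1$. The sum of the $\Nm(\lambda)^{-2}$ over the orbits converges, and $\int_\beta\xi$ does not depend on $\delta$. We conclude by dominated convergence.
\end{proof}

\end{document}
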